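\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1. }}{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\s}{\mathbf{s}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\co}{c_0^{\downarrow}}
\newcommand{\lo}{l_1^{\downarrow}}
\newcommand{\bt}{\overline{\tau}}
\newcommand{\hn}{\widehat{\nu}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fragmentation processes with a large initial mass:\\ necessary and sufficient conditions for convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_1^{(m)}\geq F_2^{(m)}\geq\dots$ be the masses in a fragmentation started from a mass $m$, in which a particle of mass $x$ dislocates at rate $\tau(x)\nu(\dd\s)$. Haas gave a sufficient condition for $(m-F_1^{(m)},F_2^{(m)},\dots)$ to converge, as $m\to\infty$, to a stable subordinator and a fragmentation with immigration. We give the necessary and sufficient condition, for every continuous $\tau>0$, every dislocation measure $\nu$ and every erosion coefficient. It is obtained by replacing $\tau$ with an explicit harmonic mean of $\tau$. We also characterize the convergence of $(F_2^{(m)},F_3^{(m)},\dots)$ alone, for the uniform distance. Convergence of this sequence at a single time to a non-zero limit forces convergence of the whole process, and the limit is always a fragmentation with immigration. The immigration measures that arise are exactly the self-similar ones with index in $(0,1]$.
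\end{abstract}

\textbf{A.M.S. Classification.} 60J25, 60F05, 60F17.

\section{Introduction and main results}

A very large particle that crumbles acts as an inexhaustible source of debris, and the debris goes on splitting. The basic example comes from the Brownian continuum random tree. Aldous \cite{Aldous} showed that this tree, magnified around its root, converges to an infinite line bearing compact trees. For the associated fragmentation of Bertoin \cite{Bertoin02}, this says that the fragments other than the largest converge to a fragmentation with immigration when the initial mass grows.

Haas \cite{Haas07} extended this to fragmentations in which a particle of mass $x$ splits into $xs_1,xs_2,\dots$ at rate $\tau(x)\nu(\dd\s)$. Let $\nu_m$ be the image of $\nu$ under $\s\mapsto(ms_2,ms_3,\dots)$. Her main result (Theorem 5 of the arXiv version) assumes that $\tau$ is monotone near $0$, that dislocations preserve mass, and that
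\begin{equation}\label{old}
\tau(m)\nu_m\to I\neq0\quad\text{as }m\to\infty.
\end{equation}
It concludes that $(m-F_1^{(m)},(F_2^{(m)},F_3^{(m)},\dots))$ converges to a stable subordinator coupled with a fragmentation with immigration. Related limits have since been obtained for L\'evy trees by Duquesne \cite{Duquesne}, for Markov branching trees by Pagnard \cite{Pagnard} and at the root of the stable tree by Nassif \cite{Nassif}. To our knowledge, (\ref{old}) has remained the most general criterion for these fragmentations, and no converse is known.

The purpose of this paper is to determine exactly when convergence holds. Condition (\ref{old}) turns out not to be necessary, because the large particle can average out oscillations of $\tau$. It becomes necessary and sufficient once $\tau$ is replaced by a suitable average, and the other hypotheses can then be dropped.

Subsection 1.1 defines the processes and Subsection 1.2 states the results. The two theorems are proved in Section 2. Section 3 proves a more explicit form of the criterion and gives examples. The Appendix, Section 4, controls the small fragments without any monotonicity of $\tau$.

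\subsection{Fragmentation and fragmentation with immigration processes}

\subsubsection{$(\tau,c,\nu)$-fragmentations}

Let $\co$ be the set of non-increasing sequences tending to $0$, with the norm $\|\cdot\|_\infty$, and $\lo$ the subset of summable sequences, with the norm $\|\cdot\|_1$. Throughout, $\tau:(0,\infty)\to(0,\infty)$ is continuous, $c\geq0$ is an erosion coefficient, and $\nu$ is a measure on $\{\s\in\lo:\sum_js_j\leq1,\ s_1<1\}$ that integrates $1-s_1$. We suppose $\nu(s_2>0)>0$, since otherwise there is never more than one particle. There is no other standing assumption.

The $(\tau,c,\nu)$-fragmentation is obtained by time-changing the homogeneous fragmentation of \cite{Bertoin01,Berestycki} along each line of descent; see \cite{Haas03}. We use its description by spines, as in \cite{Haas07}. Let $(r_i,\s^i)$ be the atoms of a Poisson measure with intensity $\dd r\,\nu(\dd\s)$, and set
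\[
\xi(r):=cr-\sum_{r_i\leq r}\log s_1^i\in[0,\infty],\qquad \kappa:=\inf\{r:\xi(r)>\log2\}.
\]
For an initial mass $m$, put
\[
Y(r):=me^{-\xi(r)},\quad A(r):=\int_0^r\frac{\dd u}{\tau(Y(u))},\quad \rho(t):=\inf\{r:A(r)>t\},\quad \Lambda:=Y\circ\rho,
\]
with $1/\tau(0)=0$ and $Y(\infty)=0$. We call $r$ the \emph{homogeneous time} and $\rho$ the \emph{clock}. The \emph{spine} is the particle that follows the largest piece at each dislocation. Its mass at time $t$ is $\Lambda(t)$, and at time $A(r_i)$ it \emph{emits} particles of masses $Y(r_i-)(s_2^i,s_3^i,\dots)$. Each emitted particle of positive mass independently starts a spine of the next generation, and so on.

The masses present at time $t$, in decreasing order, form $F^{(m)}(t)$. We write $P_m$ for the law of this system and drop the superscript when no confusion can arise. For $\s\in\co$, $F^{\s}$ is the ranked union of independent fragmentations started from $s_1,s_2,\dots$. The processes under study are
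\[
R^{(m)}:=(F_2^{(m)},F_3^{(m)},\dots),\qquad X^{(m)}:=(m-F_1^{(m)},R^{(m)}).
\]
The second takes values in $\{(y,\s)\in\mathbb R_+\times\lo:\sum_js_j\leq y\}$. For $p\in\{1,\infty\}$, we denote by $E_p$ this set with the distance $|y-y'|+\|\s-\s'\|_p$. The topology used in \cite{Haas07} is that of $E_1$. The Skorohod space of c\`adl\`ag paths from $[0,\infty)$ to $E$ is denoted by $\mathbb D(E)$.

\subsubsection{Fragmentations with immigration}

An \emph{immigration measure} is a measure $I$ on $\co\setminus\{\mathbf 0\}$ with $I(s_1>\eps)<\infty$ for all $\eps>0$. Let $(t_i,\mathbf u^i)$ be the atoms of a Poisson measure with intensity $\dd t\,I(\dd\mathbf u)$, and start at each time $t_i$ an independent fragmentation $F^{\mathbf u^i}$. The ranked masses at time $t$ form $FI(t)$, the \emph{$(\tau,c,\nu,I)$-fragmentation with immigration}. The mass that immigrates in a finite time may be infinite. We write $I_m\to I$ if $I_m(f)\to I(f)$ for all bounded continuous $f$ on $\co$ that vanish near $\mathbf 0$.

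To record also the mass lost by the largest particle, consider a measure $J$ on $E_p\setminus\{(0,\mathbf 0)\}$ with $J(y\wedge1)<\infty$. A Poisson measure with intensity $\dd t\otimes J$ and atoms $(t_i,y_i,\mathbf u^i)$ defines jointly $FI$ and the subordinator $\sigma_J(t):=\sum_{t_i\leq t}y_i$. We say that $J_m\to J$ \emph{in $E_p$} if $J_m(f)\to J(f)$ for all continuous $f$ on $E_p$ with $0\leq f\leq y\wedge1$. Equivalently, the finite measures $(y\wedge1)J_m$ converge weakly to $(y\wedge1)J$.

A measure $\mu$ of either kind is \emph{$\gamma$-self-similar} if $\mu(f(a\,\cdot))=a^\gamma\mu(f)$ for all $a>0$ and all measurable $f\geq0$.

\subsection{Main results: criteria for the convergence of $F^{(m)}$}

Let $\hn_m$ be the image of $\nu$ under $\s\mapsto(m(1-s_1),(ms_2,ms_3,\dots))$, so that $\nu_m$ is its second marginal. Set
\[
h(m):=\nu(s_2>1/m).
\]
This function is non-decreasing and positive for large $m$, and $h(m)=o(m)$ because $\nu$ integrates $s_2$. For large $m$, define the \emph{effective rate} $\bt(m)$ by
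\begin{equation}\label{eff}
\frac1{\bt(m)}:=E\left[\int_0^\kappa\frac{h(m)e^{-h(m)r}}{\tau(me^{-\xi(r)})}\,\dd r\right].
\end{equation}
Informally, $\bt(m)$ is the harmonic mean of $\tau$ over the masses that the spine visits in the time it needs to emit a particle of mass of order one. By the uniform convergence theorem for regularly varying functions,
\begin{equation}\label{same}
\bt(m)\sim\tau(m)\quad\text{if $\tau$ varies regularly at $\infty$ and }h(m)\to\infty.
\end{equation}
Unless a sequence is specified, $m$ tends to $\infty$ through all real values.

\begin{theorem}\label{T1}
The following are equivalent.
\begin{enumerate}
\item[(a)] For some $t_0>0$, $R^{(m)}(t_0)$ converges in law in $\co$ to a limit that is not a.s.\ $\mathbf 0$.
\item[(b)] $R^{(m)}$ converges in law in $\mathbb D(\co)$ to a limit that is not a.s.\ identically $\mathbf 0$.
\item[(c)] $\bt(m)\nu_m\to I$ for some immigration measure $I\neq0$.
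\end{enumerate}
In that case the limit in (b) is the $(\tau,c,\nu,I)$-fragmentation with immigration. Moreover, for some $\gamma\in(0,1]$, $I$ is $\gamma$-self-similar and $\bt$ varies regularly with index $-\gamma$.
\end{theorem}

Every non-zero $\gamma$-self-similar immigration measure with $\gamma\in(0,1]$ occurs (Section 3.2). The index $\gamma=1$, for which the immigrating mass is infinite, does not appear in \cite{Haas07}. The next theorem includes the largest fragment. For $p=1$ it is the sharp form of the main theorem of \cite{Haas07}.

\begin{theorem}\label{T2}
Let $p\in\{1,\infty\}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X^{(m)}$ has paths in $\mathbb D(E_p)$ and converges in law in this space, to a limit whose second component is not a.s.\ identically $\mathbf 0$.
\item[(b)] $c=0$ and $\bt(m)\hn_m\to J$ in $E_p$, for some $J$ with $J(\s\neq\mathbf 0)>0$.
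\end{enumerate}
The limit is then $(\sigma_J,FI)$, and $\sigma_J$ is stable with index $\gamma\in(0,1)$. For $p=\infty$, both assertions are also equivalent to:
\begin{enumerate}
\item[(c)] For some $t_0>0$, $X^{(m)}(t_0)$ converges in law in $E_\infty$ to a limit whose second component is not a.s.\ $\mathbf 0$.
\end{enumerate}
\end{theorem}

When dislocations preserve mass, $y=\sum_js_j$ under $\hn_m$. The convergence in (b) for $p=1$ is then that of $\bt(m)\nu_m$ against the test functions of \cite{Haas07}. Under (\ref{old}), Lemma \ref{Lrv} below and (\ref{same}) give $\bt\sim\tau$. So Theorem \ref{T2} contains the theorem of Haas, without the monotonicity of $\tau$.

If the number of pieces in a dislocation is bounded, (b) does not depend on $p$, so convergence at one time implies convergence in $\mathbb D(E_1)$. For general $\nu$ this is false, even if $X^{(m)}(t)$ converges in $E_1$ for every $t$ (Section 3.3). As in \cite{Haas07}, where $I\neq0$ is assumed, we do not consider limits in which $R^{(m)}$ vanishes.

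Under a lower bound on $\tau$, the criterion can be stated without $\xi$.

\begin{corollary}\label{Cor}
Suppose that $c=0$, that $\hn_m/h(m)\to J_0$ in $E_p$, and that $\liminf_{x\to\infty}h(x)\tau(x)>0$. Then the assertions of Theorem \ref{T2} hold if and only if, for some $C\in(0,\infty)$,
\begin{equation}\label{avg}
\lim_{m\to\infty}\int_m^{m+u}\frac{\dd x}{h(x)\tau(x)}=\frac uC\qquad\text{for all }u>0.
\end{equation}
In that case $J=CJ_0$.
\end{corollary}

\noindent\textbf{Example.} The Brownian dislocation measure $\nu_{Br}$ is carried by $\{s_1+s_2=1\}$ and satisfies $\nu_{Br}(s_1\in\dd x)=(2\pi x^3(1-x)^3)^{-1/2}\dd x$ on $[1/2,1)$. The measures $m^{-1/2}\nu_{Br,m}$ converge to $I_{Br}$, under which single particles of mass $x$ arrive at rate $(2\pi x^3)^{-1/2}\dd x$. Take $c=0$ and
\[
\tau(x)=x^{-1/2}\bigl(2+\sin(x^\beta)\bigr),\qquad\beta>0.
\]
The standing hypotheses of \cite{Haas07} hold, but (\ref{old}) fails for every $\beta$. By Corollary \ref{Cor}, assertion (a) of Theorem \ref{T2} holds if and only if $\beta>1$. The immigration measure is then $\sqrt3\,I_{Br}$, since $\sqrt3$ is the harmonic mean of $2+\sin$.

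\section{Proofs}

Both theorems rest on the asymptotic linearity of the clock $\rho$. Once this is known, the emissions are asymptotically Poissonian, and the convergence of the process follows the strategy of \cite{Haas07}. The main work is to show that linearity of the clock is governed by $\bt$ (Section 2.2), and that it is forced by convergence at one time (Section 2.4).

\subsection{Preliminaries}

Let $G(t)$ be the ranked sequence of the masses at time $t$ other than that of the initial spine. Then
\begin{equation}\label{RG}
F_1(t)=\Lambda(t)\quad\text{and}\quad R(t)=G(t)\qquad\text{whenever }\Lambda(t)\geq m/2.
\end{equation}
Each $\rho(t)$ is a stopping time for the Poisson measure. To \emph{restart} the spine at a stopping time where its mass is $y$ means to consider its later evolution and the descendants of its later emissions. Given the past, these have law $P_y$. If $T$ is the first $r_i$ with $s_2^i>a$ and $S$ is a stopping time, the compensation formula gives
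\begin{equation}\label{comp}
P(T\leq S)=\nu(s_2>a)\,E[T\wedge S].
\end{equation}

\begin{lemma}\label{Lcont}
Let $0<t_1<\dots<t_k$ and $(y_i,\mathbf u^i)\in\mathbb R_+\times\co$. Consider the process whose first component is $\sum_{t_i\leq t}y_i$ and whose second is the ranked union of independent fragmentations $F^{\mathbf u^i}(t-t_i)$, $t_i\leq t$. It has paths in $\mathbb D(\mathbb R_+\times\co)$ and is a.s.\ continuous at each fixed time other than the $t_i$. Its law depends continuously on $(t_i,y_i,\mathbf u^i)_{i\leq k}$. Moreover $F_1^{\s}(t)\to0$ a.s.\ as $t\to\infty$, for every $\s\in\co$.
\end{lemma}

\begin{proof}
Use the same Poisson measures for all values of the parameters. For a spine $v$ descending from the initial mass $x=u^i_j$, let $x\lambda_v(r)$ be its mass at homogeneous time $r$, or that of its ancestor if $v$ is not yet born. The function $\lambda_v$ does not depend on $x$ and tends to $0$. Along this line, homogeneous time $r$ corresponds to the real time
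\begin{equation}\label{line}
t_i+\int_0^r\frac{\dd u}{\tau(x\lambda_v(u))}.
\end{equation}
At birth, the spines of generation $n$ have relative masses at most $2^{-n}$, with sum at most $1$. So only finitely many spines are born with $\lambda_v>\eps$. Each of them falls below $\eps$ in finite real time, which proves the last assertion.

Replace each mass $x\lambda_v$ by $x(\lambda_v-\eps)^+$, and discard the initial particles of index $j>N$. Ranking is $1$-Lipschitz, so the process changes uniformly by at most $\max_i(\eps u_1^i\vee u_{N+1}^i)$. It therefore suffices to treat the finitely many real-valued paths that remain.

Let the parameters converge. Paths for which $x\to0$ tend uniformly to $0$. For the others, (\ref{line}) is continuous and strictly increasing, and converges uniformly up to the time at which $\lambda_v$ falls to $\eps$ or below. Hence each path converges in the Skorohod sense, and the jump caused by a given event (dislocation or arrival) converges in time and in size. By \cite[Proposition VI.2.2]{JS}, the paths converge jointly provided distinct events occur at distinct real times for the limiting parameters.

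This holds a.s. Along one line of descent, (\ref{line}) is strictly increasing. It is also continuous and adapted, so by the compensation formula there is a.s.\ no dislocation at a prescribed real time. Since separated lines evolve independently, their dislocations are a.s.\ never simultaneous. The continuity at fixed times follows too.
\end{proof}

In particular the law of $F^{\s}(u)$ is continuous in $\s$ for each $u$. Discarding the immigrant groups with $u_1^i\leq\eps$ changes $FI$ by at most $\eps$, so $FI$ is c\`adl\`ag in $\co$ and has no fixed discontinuity.

\begin{lemma}\label{Lid}
Fix $(\tau,c,\nu)$ and $t_0>0$. The law of $FI(t_0)$ determines $I$, and the law of $(\sigma_J(t_0),FI(t_0))$ determines $J$.
\end{lemma}

\begin{proof}
We treat $J$; for $I$, take $q=0$ throughout. Let $\phi(y,\s)=\exp(-qy-\sum_jf(s_j))$, where $q\geq0$ and $f\geq0$ is bounded, continuous and vanishes near $0$. Put
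\[
H(u):=\int E\bigl[1-\phi(y,F^{\s}(u))\bigr]\,J(\dd y,\dd\s).
\]
By dominated convergence and Lemma \ref{Lcont}, $H$ is bounded and right-continuous, and has a limit at $\infty$. Let the particles of $FI(t_0)$ fragment for a further time $v$ without immigration, keeping $\sigma_J(t_0)$ fixed. By Campbell's formula, the mean of $\phi$ at the resulting state is $\exp(-\int_v^{v+t_0}H(u)\dd u)$.

So if $J$ and $J'$ give the same law at time $t_0$, then $H-H'$ has integral $0$ on every interval of length $t_0$. It is thus periodic. As it has a limit at $\infty$, it is constant, hence zero. Taking $u=0$ gives $J(1-\phi)=J'(1-\phi)$. The functions $\phi$ form a multiplicative class generating the Borel sets, and $(1-\phi)\phi'=(1-\phi\phi')-(1-\phi')$. Therefore the finite measures $(1-\phi)J$ and $(1-\phi)J'$ are equal for every $\phi$, and $J=J'$.
\end{proof}

\begin{lemma}\label{Lrv}
Suppose that $a(m)\nu_m\to I\neq0$ for some positive function $a$. Then $h$ varies regularly with an index $\gamma\in(0,1]$, $I$ is $\gamma$-self-similar, and $a(m)h(m)\to I(s_1>1)\in(0,\infty)$.

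If moreover $a(m)\hn_m\to J$ in $E_p$, then $J$ is $\gamma$-self-similar, $\gamma<1$, and $a(m)\nu(1-s_1>1/m)\to J(y>1)\in(0,\infty)$.
\end{lemma}

\begin{proof}
For $z$ outside a countable set, $a(m)h(m/z)\to I(s_1>z)$, and this is positive for small $z$. So $h(\lambda m)/h(m)$ has a finite positive limit for all $\lambda\geq1$ outside a countable set. By \cite[Theorem 1.4.1]{BGT}, $h$ varies regularly with some index $\gamma$, and then $I(s_1>z)$ is proportional to $z^{-\gamma}$. This tends to $0$ as $z\to\infty$, so $\gamma>0$, while $h(m)=o(m)$ gives $\gamma\leq1$. Self-similarity of $I$ and $J$ follows on replacing $m$ by $\lambda m$. Finally $J(y>z)=J(y>1)z^{-\gamma}$, and $J(y\wedge1)<\infty$ forces $\gamma<1$.
\end{proof}

\subsection{The clock and the effective rate}

We start with a standard consequence of Kac's moment formula (see \cite{FP}).

\begin{lemma}\label{Lkac}
Let $Z_m$ be non-decreasing, absolutely continuous processes starting from $0$, adapted to filtrations $(\mathcal H^m_t)$, and let $D_m(t,u):=E[Z_m(t+u)-Z_m(t)\mid\mathcal H_t^m]$. Suppose that, for $t\geq0$ and $0<u\leq1$, $D_m(t,u)\to au$ in probability and $D_m(t,u)\leq\beta_m(u)$, where $\beta_m$ is deterministic and $\limsup_m\beta_m(u)\leq Cu$. Then $Z_m(t)\to at$ in probability for every $t$.
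\end{lemma}

\begin{proof}
Cut $[0,t]$ into $n\geq t$ intervals of length $u=t/n$. The increment $\Delta$ of $Z_m$ over such an interval $[v,v+u]$ satisfies
\[
E\Delta^2=2E\int_v^{v+u}\bigl(Z_m(v+u)-Z_m(r)\bigr)\dd Z_m(r)\leq2\beta_m(u)^2.
\]
So $Z_m(t)-\sum_{i<n}D_m(iu,u)$, which is a sum of martingale differences, has second moment at most $2C^2t^2/n+o(1)$. Let $m\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{lemma}\label{Lclock}
Suppose that $h$ varies regularly with a positive index, and let $C\in(0,\infty)$. Then $h(m)\bt(m)\to C$ if and only if $h(m)\rho(t)\to Ct$ in $P_m$-probability for every $t$.
\end{lemma}

\begin{proof}
Put $a=1/C$, let $Z_m(u):=A(\kappa\wedge(u/h(m)))$ under $P_m$, and set
\[
w(m):=\frac1{h(m)\bt(m)}=E\int_0^\infty e^{-u}\,\dd Z_m(u).
\]
Since $h(m)\to\infty$ and $\rho$ is the inverse of $A$, we must show that $w(m)\to a$ if and only if $Z_m(u)\to au$ in probability for every $u$.

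We use the following domination. Restart the spine at a stopping time $S/h(m)$, where its mass is $y$. If $y<m/2$, then $Z_m$ is constant after $S$. Otherwise $Z_m(S+u)-Z_m(S)$ is at most the copy of $Z_y(u)$ built from the restarted spine, because $h(y)\leq h(m)$ and $y/2\leq m/2$.

Suppose that $Z_m(u)\to au$. Then $P(Z_y(1)>a+1)\leq1/2$ for large $y$. Restarting each time $Z_m$ has increased by $a+1$, we get
\[
P\bigl(Z_m(j+1)-Z_m(j)>k(a+1)\bigr)\leq2^{-k}
\]
for all integers $j,k\geq0$ and all large $m$. These increments are thus bounded in $L^2$, and $w(m)\to a$ follows.

Conversely, suppose that $w(m)\to a$. For $y\leq m$, let
\[
w_m(y):=E_y\int_0^\infty e^{-h(m)r}\mathbf 1_{\{Y(r)\geq m/2\}}\dd A(r).
\]
For large $m$ we have $w_m(y)\leq w(y)\leq a+1$ on $[m/2,m]$, while $w_m=0$ below $m/2$. Let $\mathcal H^m_t$ be the past at homogeneous time $t/h(m)$. Then $W_m(t):=w_m(Y(t/h(m)))$ is the conditional mean of $\int_t^\infty e^{t-v}\dd Z_m(v)$ given $\mathcal H^m_t$. An integration by parts yields
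\begin{equation}\label{res}
D_m(t,u)=E\left[W_m(t)-W_m(t+u)+\int_t^{t+u}W_m(v)\,\dd v\,\Big|\,\mathcal H^m_t\right].
\end{equation}
In particular $EZ_y(u)\leq(a+1)(1+u)$ for all $u$ and all large $y$.

Now let $m\to\infty$ and $y/m\to1$, with $y\leq m$. Then $b:=h(m)/h(y)\to1$. If $\kappa'$ is the first homogeneous time at which $Y<m/2$, restarting at $\kappa'$ gives
\[
0\leq w(y)-w_m(y)\leq E\int_0^\infty(e^{-u}-e^{-bu})\,\dd Z_y(u)+(a+1)E_y\bigl[e^{-h(m)\kappa'}\bigr].
\]
The first term is $O(b-1)$, and the second tends to $0$ because $h(m)\to\infty$. Hence $W_m(t)\to a$ in probability, boundedly, for each $t$. By (\ref{res}), $D_m(t,u)\to au$ in $L^1$. The domination gives $D_m(t,u)\leq\sup_{y\geq m/2}EZ_y(u)$, and this bound tends to $au$ by the case $t=0$. Lemma \ref{Lkac} concludes the proof.
\end{proof}

\subsection{From the clock to the process}

Put $N_\delta(\s):=\sum_j(s_j\wedge\delta)$. For the $l_1$ distance we need the next estimate, which is proved in the Appendix.

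\begin{proposition}\label{Psmall}
Suppose that $c=0$ and that $m\mapsto\nu(1-s_1>1/m)$ varies regularly with an index in $(0,1)$. Then, for all $x,T>0$,
\[
\omega_\delta(x):=\sup_{z\leq x}E_z\Bigl[\sup_{t\leq T}N_\delta(F(t))\Bigr]\to0\quad\text{as }\delta\to0.
\]
\end{proposition}

The map $\s\mapsto((s_j-\delta)^+)_j$ is continuous from $\co$ to $\lo$, and it moves $\s$ by $N_\delta(\s)$ in the $l_1$ distance. So under these hypotheses $F^{(m)}$ is a.s.\ c\`adl\`ag in $\lo$.

\begin{proposition}\label{Pdir}
Let $m\to\infty$ along a sequence. Suppose that $a_m\to0$ and that $\rho(t)/a_m\to t$ in $P_m$-probability for every $t$.
\begin{enumerate}
\item[(i)] If $a_m\nu_m\to I$, then $R^{(m)}\to FI$ in law in $\mathbb D(\co)$.
\item[(ii)] If $c=0$ and $a_m\hn_m\to J$ in $E_\infty$, then $X^{(m)}\to(\sigma_J,FI)$ in law in $\mathbb D(E_\infty)$.
\item[(iii)] Under the hypotheses of Proposition \ref{Psmall}, (ii) also holds with $E_1$ in place of $E_\infty$.
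\end{enumerate}
\end{proposition}

\begin{proof}
By monotonicity, $A(a_mu)\to u$ and $Y(a_mu)/m\to1$ in probability, locally uniformly in $u$. Fix $T$. With probability tending to $1$, $\rho(T)\leq(T+1)a_m$ and (\ref{RG}) applies on $[0,T]$.

(i) Choose $\eps>0$ with $I(s_1=\eps)=0$, and keep only the atoms with $r_i\leq(T+1)a_m$ and $ms_2^i>\eps$. The points $(r_i/a_m,(ms_j^i)_{j\geq2})$ form a Poisson measure whose finite intensity converges weakly. Their chronological list thus converges in law to that of the points $(t_i,\mathbf u^i)$ with $t_i\leq T+1$ and $u_1^i>\eps$. The same holds for the actual emissions $(A(r_i),Y(r_i-)(s_j^i)_{j\geq2})$. By Lemma \ref{Lcont}, the processes generated by these emissions converge in law. On $[0,T]$, the discarded particles change $G$ and $FI$ by at most $\eps$. Let $\eps\to0$ and $T\to\infty$, using \cite[Theorem 3.2]{Bil}.

(ii) Since $c=0$, we have $m-\Lambda(t)=\sum_{r_i\leq\rho(t)}Y(r_i-)(1-s_1^i)$. Argue as in (i), keeping the atoms with $m(1-s_1^i)>\eps$, where $\eps<1$ and $J(y=\eps)=0$. The other atoms with $r_i\leq(T+1)a_m$ change the second component by at most $\eps$. They change the first by a quantity whose mean is at most $(T+1)a_m\hn_m(y\wedge\eps)$. This converges to $(T+1)J(y\wedge\eps)$, which tends to $0$ with $\eps$.

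(iii) Conditioning on the spine gives
\begin{equation}\label{tail}
E_m\Bigl[1\wedge\sup_{t\leq T}N_\delta(G(t))\Bigr]\leq o(1)+(T+1)\int\Bigl(1\wedge\sum_j\omega_\delta(s_j)\Bigr)a_m\hn_m(\dd y,\dd\s).
\end{equation}
As $\omega_\delta(x)\leq x$, the integrand divided by $y\wedge1$ is at most $1$. By Proposition \ref{Psmall}, this ratio tends to $0$ with $\delta$, uniformly on compact subsets of $E_1\setminus\{(0,\mathbf 0)\}$. The measures $(y\wedge1)a_m\hn_m$ are tight on that set. So the left side of (\ref{tail}) tends to $0$ when $m\to\infty$ and then $\delta\to0$. The same estimate holds for $FI$. Apply the map $\s\mapsto((s_j-\delta)^+)_j$ to the convergence in (ii), and use \cite[Theorem 3.2]{Bil} again.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Suppose (c). Lemma \ref{Lrv} gives the statements about $\gamma$, and Lemma \ref{Lclock} then gives
\begin{equation}\label{lin}
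\rho(t)/\bt(m)\to t\quad\text{in $P_m$-probability, for every }t.
\end{equation}
Proposition \ref{Pdir}(i) yields (b), with limit $FI$. Next, (b) implies (a): the limit is right-continuous, and its times of a.s.\ continuity are dense.

It remains to prove that (a) implies (c). Multiplying $\tau$ by a constant, we take $t_0=1$. Let $R^*$ be the limit in law of $R^{(m)}(1)$. Fix $\eps,p_0>0$ such that
\begin{equation}\label{nz}
P_m(R_1(1)>\eps)\geq p_0\quad\text{for all large }m.
\end{equation}
Set
\[
B(t):=\rho(t)\wedge\kappa,\qquad v(m):=E_mB(1),\qquad\theta_t(m):=E_mB(t)/v(m),
\]
with $\theta_t(0):=0$. We first show that $v(m)$ is of order $1/h(m)$. We then read $\theta_t(m)$ off the probability of seeing a very large emitted fragment at time $t$. Comparing the decompositions $t+k$ and $k+t$ of a long time interval will give $\theta_t(m)\to t$, and hence the linearity of the clock.

\subsubsection{The spine keeps almost all its mass}

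\begin{lemma}\label{Lslow}
For every $t$, $\rho(t)\to0$ and $\Lambda(t)/m\to1$ in $P_m$-probability. In particular $G(1)\to R^*$ in law.
\end{lemma}

\begin{proof}
The numbers $M_n$ of spines of generation $n$ form a Galton--Watson process, possibly with infinite values. Its law does not depend on $m$, and $P(M_1\geq2)>0$. Suppose that it dies out a.s. Then there are finitely many spines. Each of them jumps to mass $0$ at a finite homogeneous time, for otherwise it would emit infinitely often. So all the positive masses that ever occur exceed $Um$, for some $U>0$ whose law does not depend on $m$. Then $P_m(0<R_1(1)<K)\to0$ for every $K$, which contradicts (a). Hence $q_0:=P(M_n\to\infty)>0$.

We claim that
\begin{equation}\label{big}
\liminf_{m\to\infty}P_m(F_1(1)>K)\geq q_0/4\quad\text{for every }K.
\end{equation}
Choose $k$ with $P(R_k^*\geq\eps)<q_0/8$, and $N$ with $P(\mathrm{Bin}(N,p_0)\leq k)<q_0/8$. Then choose $n$ and $\eta>0$ such that, with probability at least $q_0/2$, there are $N$ spines of generation $n$ born with mass at least $\eta m$. Let $m$ be large. By (\ref{nz}), given the earlier generations, each of these spines has, independently and with probability at least $p_0$, a descendant larger than $\eps$ one unit of time after its birth. If $F_1(1)\leq K<\eta m$, they are all born by time $1$. If moreover more than $k$ of them have such a descendant, then $R_k(1)>\eps$. So $P_m(F_1(1)>K)\geq q_0/2-q_0/8-q_0/8$, which proves (\ref{big}).

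Now fix $a>0$ with $\nu(s_2>a)>0$, and let $T$ be the first $r_i$ with $s_2^i>a$. On $\{T\leq B(1)\}$, two particles of mass at least $am/2$ are created by time $1$, and they evolve independently. By (\ref{big}),
\[
(q_0/4)^2\limsup_mP_m(T\leq B(1))\leq P(R_1^*\geq K)\quad\text{for every }K.
\]
So $P_m(T\leq B(1))\to0$, and (\ref{comp}) gives $E_m[T\wedge\kappa\wedge\rho(1)]\to0$. Since $T\wedge\kappa$ is positive and does not depend on $m$, we get $\rho(1)\to0$, and so $\Lambda(1)/m\to1$. Restarting at integer times extends this to every $t$.
\end{proof}

\subsubsection{The order of magnitude of the clock}

For each $a>0$ there is $\delta=\delta(a)\in(0,1]$ such that
\begin{equation}\label{surv}
P_x(\Lambda(\delta)>a/2)\geq1/2\quad\text{for all }x\geq a,
\end{equation}
and $\delta=1$ will do when $a$ is large. This follows from Lemma \ref{Lslow} for large $x$, and from the local boundedness of $\tau$ for the other values of $x$.

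\begin{lemma}\label{Lorder}
There is $C_0>1$ such that, for all large $m$,
\[
h(2m)\leq C_0h(m),\qquad C_0^{-1}\leq h(m)v(m)\leq C_0,\qquad E_m[B(1)^2]\leq C_0v(m)^2.
\]
Moreover $h(m)\to\infty$.
\end{lemma}

\begin{proof}
Fix $a>0$ and $t\geq1$, and let $\delta=\delta(a)$. Consider the atoms with $s_2^i>2a/m$ and $\rho(t-\delta)<r_i\leq\rho(t)$. On $\{\Lambda(t)\geq m/2\}$, each of them emits a particle larger than $a$. By (\ref{surv}), each such particle leaves a descendant larger than $a/2$ at time $t$, independently and with probability at least $1/2$. These descendants belong to the copy of $G(1)$ obtained by restarting at time $t-1$, which converges in law in $\co$. So the number of these atoms is tight as $m\to\infty$. After $\rho(t-\delta)$ they arrive as a Poisson process of rate $h(m/(2a))$. Therefore
\begin{equation}\label{tight}
h(m/(2a))\,\bigl(\rho(t)-\rho(t-\delta)\bigr)\quad\text{is tight as }m\to\infty.
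\end{equation}

In the other direction, the event $R_1(1)>\eps$ requires an atom with $s_2^i>\eps/m$ and $r_i\leq\rho(1)$. The first atom with $s_2^i>\eps/m$ comes at an exponential time of rate $h(m/\eps)$, so (\ref{nz}) gives
\begin{equation}\label{low}
P_m\bigl(h(m/\eps)\rho(1)>p_0/2\bigr)\geq p_0/2.
\end{equation}
With Lemma \ref{Lslow}, this shows that $h(m)\to\infty$. Restarting at time $1$ and using the monotonicity of $h$, we see that (\ref{low}) also holds, up to $o(1)$, for $\rho(2)-\rho(1)$. On the other hand, (\ref{tight}) with $a=\eps/4$, applied to finitely many $t\in[1,2]$, shows that $h(2m/\eps)(\rho(2)-\rho(1))$ is tight. Hence $h(2m)/h(m)$ is bounded for large $m$.

Now use (\ref{tight}) with $a$ large and $t=\delta=1$. It shows that $h(m)B(1)$ is tight. So there is $L$ such that $P_y(h(m)B(1)>L)\leq1/2$ for all large $m$ and all $y\in[m/2,m]$. On $\{B(1)>r\}$, the quantity $B(1)-r$ is at most the copy of $B(1)$ obtained by restarting at homogeneous time $r$. Therefore $P_m(h(m)B(1)>kL)\leq2^{-k}$ for all $k$. This bounds the first two moments of $h(m)B(1)$ from above, and (\ref{low}) bounds its mean from below.
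\end{proof}

\subsubsection{Large fragments measure the mean of the clock}

Let $\psi(K):=P(R_1^*>K)$. Below, $O(\eta)$ denotes a quantity bounded in absolute value by a universal constant times $\eta$.

\begin{lemma}\label{Llarge}
\emph{(i)} Let $0<\eta<1/4$ and let $\mathcal N$ be a countable set. There are arbitrarily large $K\notin\mathcal N$ such that $\psi(K)>0$ and, for all large $m$ and all $t\in(0,1]$,
\begin{equation}\label{meas}
P_m(G_1(t)>K)=\psi(K)\bigl(\theta_t(m)+O(\eta)\bigr).
\end{equation}
\emph{(ii)} $v(y)/v(m)\to1$ when $m\to\infty$ and $y/m\to1$ with $y\leq m$.
\end{lemma}

\begin{proof}
Fix $\lambda>1$ and $0<\eta\leq1/2$. We first show that, for every large enough $K$, as $m\to\infty$ and uniformly in $t\leq1$,
\begin{align}
P_m(G_1(t)>K)&\leq h(m/K)v(m)\theta_t(m)+o(1),\label{up}\\
P_m(G_1(t)>K)&\geq(1-\eta)h(m/(\lambda K))v(m)\bigl(\theta_t(m)-\eta\bigr)-o(1).\label{down}
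\end{align}
The event in question requires an atom with $s_2^i>K/m$ and $r_i\leq\rho(t)$. Since $P_m(\rho(1)>\kappa)\to0$, (\ref{comp}) gives (\ref{up}).

For (\ref{down}), let $T$ be the first $r_i$ with $s_2^i>\lambda K/m$. If $T\leq B(t)$ and $\Lambda(1)\geq m/\sqrt\lambda$, a particle larger than $\sqrt\lambda K$ is emitted by time $t$. By Lemma \ref{Lslow}, for large $K$ its spine stays above $K$ for one unit of time with probability at least $1-\eta$. Thus
\[
P_m(G_1(t)>K)\geq(1-\eta)P_m(T\leq B(t))-o(1).
\]
In particular $\limsup_mP_m(T\leq B(1))\leq2P(R_1^*\geq K)$, which is small for large $K$. By Cauchy--Schwarz and Lemma \ref{Lorder}, for large $K$ and then large $m$,
\[
E_mB(t)-E_m[T\wedge B(t)]\leq E_m[B(1);T\leq B(1)]\leq\eta v(m).
\]
Now (\ref{comp}) gives (\ref{down}).

Taking $t=1$, $\lambda=2$ and $\eta=1/2$ in (\ref{down}), and using Lemma \ref{Lorder}, we find $b,d>0$ such that $\psi(K)\geq bK^{-d}$ for large $K$.

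Given $\eta<1/4$, choose $\lambda>1$ with $\lambda^{-2d}>1-\eta$. Choose a progression $K_n=K_0\lambda^n$ that avoids $\mathcal N$ and the discontinuities of $\psi$. If $\psi(K_{n+1})<(1-\eta)\psi(K_{n-1})$ held for all large $n$, then $\psi(K_{2n})$ would be at most a constant times $(1-\eta)^n$, contradicting the lower bound. So there are arbitrarily large $K=K_n$ with
\[
\psi(\lambda K)\geq(1-\eta)\psi(K/\lambda).
\]
For such a $K$, take $t=1$, and apply (\ref{down}) at level $K/\lambda$ and (\ref{up}) at level $\lambda K$. Since $h$ is monotone, we obtain, for all large $m$,
\begin{equation}\label{flat}
h(m/z)v(m)=\psi(K)(1+O(\eta))\quad\text{for all }z\in[K,\lambda K].
\end{equation}
Inserting this in (\ref{up}) and (\ref{down}) proves (i). For $y\in[m/\lambda,m]$, (\ref{flat}) shows that both $h(y/K)v(y)$ and $h(y/K)v(m)$ equal $\psi(K)(1+O(\eta))$. This proves (ii).
\end{proof}

\subsubsection{The clock is asymptotically linear}

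\begin{lemma}\label{Llinear}
For every $t$, $\rho(t)/v(m)\to t$ in $P_m$-probability.
\end{lemma}

\begin{proof}
\textbf{1.} For $t\geq0$ and $0<u\leq1$, let $D_m(t,u)$ be the conditional mean of $(B(t+u)-B(t))/v(m)$ given the past at time $t$. The increment $B(t+u)-B(t)$ vanishes if $\Lambda(t)<m/2$. Otherwise it is at most the copy of $B(u)$ obtained by restarting at time $t$, with equality if $\Lambda(t+u)\geq m/2$. By Cauchy--Schwarz and Lemmas \ref{Lslow} and \ref{Lorder}, the difference has mean $o(v(m))$. With Lemmas \ref{Lorder} and \ref{Llarge}(ii), this gives
\begin{equation}\label{cond}
E_m\bigl|D_m(t,u)-\theta_u(\Lambda(t))\bigr|\to0,\qquad D_m(t,u)\leq C_0^3\sup_{y\geq m/2}\theta_u(y).
\end{equation}
In particular
\begin{equation}\label{add}
\theta_{t+u}(m)=\theta_t(m)+E_m\theta_u(\Lambda(t))+o(1).
\end{equation}

\textbf{2.} Fix $t\in(0,1)$. Apply (\ref{add}) to the pairs $(t,1)$ and $(1,t)$. Since $\theta_1=1$ on $(0,\infty)$, we get $\theta_t(m)=E_m\theta_t(\Lambda(1))+o(1)$. By iteration,
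\[
\theta_t(m)=E_m\theta_t(\Lambda(k))+o(1)\quad\text{for every integer }k\geq1.
\]
Let $\ell$ be either the upper or the lower limit of $\theta_t$ at $\infty$, and choose $m_n\to\infty$ with $\theta_t(m_n)\to\ell$. The function $\theta_t$ is bounded, $\Lambda(k)\to\infty$ in probability, and $\ell$ is an extreme limit value. Hence convergence of the means forces
\begin{equation}\label{ext}
\theta_t(\Lambda(k))\to\ell\quad\text{in $P_{m_n}$-probability, for every }k.
\end{equation}
(This use of an extremal sequence comes from the proof of the renewal theorem in \cite{EFP}.)

\textbf{3.} We show that both choices of $\ell$ give the same number. Let $\mathcal U=\{j,\ j+t:j=0,1,\dots\}$. Let $\mathcal N$ be the set of all atoms of the laws of $F_1^{R^*}(u)$, $u\in\mathcal U$. Fix $\eta$, and take $K$ as in Lemma \ref{Llarge}(i), with $\psi(K)<1$. Put
\[
Q_u(\s):=P(F_1^{\s}(u)\leq K),\qquad L(u):=EQ_u(R^*).
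\]
The function $L$ is positive and non-decreasing. By Lemma \ref{Lcont}, it tends to $1$ at $\infty$, and $E_mQ_u(G(1))\to L(u)$ for $u\in\mathcal U$.

The sequence $G(a+b)$ consists of the descendants of $G(a)$ and of the copy of $G(b)$ obtained by restarting at time $a$. Hence
\begin{equation}\label{branch}
E_mQ_u(G(a+b))=E_m\bigl[Q_{u+b}(G(a))\,E_{\Lambda(a)}Q_u(G(b))\bigr].
\end{equation}
For $b=1$ and $u\in\mathcal U$, the right side is $L(u)E_mQ_{u+1}(G(a))+o(1)$. Iterating this $k$ times gives
\begin{align}
E_mQ_0(G(t+k))&=E_mQ_k(G(t))\prod_{j=0}^{k-1}L(j)+o(1),\label{first}\\
E_mQ_t(G(k))&=\prod_{j=0}^{k-1}L(j+t)+o(1).\label{second}
\end{align}
Next use (\ref{branch}) with $u=0$, $a=k$ and $b=t$. By (\ref{meas}), (\ref{ext}) and (\ref{second}),
\[
E_{m_n}Q_0(G(k+t))=\bigl(1-\psi(K)(\ell+O(\eta))\bigr)\prod_{j=0}^{k-1}L(j+t)+o(1).
\]
Compare this with (\ref{first}), and set $\Pi_k:=\prod_{j<k}L(j)/L(j+t)$. For each fixed $k$, as $n\to\infty$,
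\begin{equation}\label{cmp}
\Pi_k\,E_{m_n}Q_k(G(t))=1-\psi(K)(\ell+O(\eta))+o(1).
\end{equation}
The sequence $\Pi_k$ decreases to a limit $\Pi_\infty$. By (\ref{branch}),
\[
1\geq E_mQ_k(G(t))\geq E_mQ_{k-1+t}(G(1))\to L(k-1+t),
\]
and $L(k-1+t)\to1$ as $k\to\infty$. Letting $n\to\infty$ and then $k\to\infty$ in (\ref{cmp}), we obtain
\[
\ell=\frac{1-\Pi_\infty}{\psi(K)}+O(\eta).
\]
The fraction does not depend on the choice of $\ell$. As $\eta$ is arbitrary, $\theta_t(m)$ converges.

\textbf{4.} By (\ref{add}), the limit is an additive function of $t\in[0,1]$. It is non-decreasing and equals $1$ at $t=1$, so it equals $t$. By (\ref{cond}), Lemma \ref{Lkac} now applies to $B/v(m)$ with $a=1$. Finally, $P_m(B(t)\neq\rho(t))\to0$.
\end{proof}

\subsubsection{Identification of the limit}

Set $I_m:=v(m)\nu_m$. By Lemma \ref{Lorder}, $I_m(s_1>a)=v(m)h(m/a)$ stays bounded as $m\to\infty$, for each $a>0$. By (\ref{down}), $\limsup_mI_m(s_1>K)\to0$ as $K\to\infty$. We claim that also
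\begin{equation}\label{many}
\lim_{N\to\infty}\limsup_mI_m(s_N>2a)=0\quad\text{for every }a>0.
\end{equation}
Let $\delta=\delta(a)$ be as in (\ref{surv}). Consider the event that an atom with $ms_{N+1}^i>2a$ has $r_i/v(m)\in[1-2\delta/3,1-\delta/3]$. By Lemmas \ref{Lslow} and \ref{Llinear}, outside an event of probability $o(1)$, such an atom emits $N$ particles larger than $a$ during $(1-\delta,1]$. So, for every $k$,
\[
\bigl(1-e^{-\delta I_m(s_N>2a)/3}\bigr)\,P(\mathrm{Bin}(N,1/2)\geq k)\leq P_m(G_k(1)>a/2)+o(1).
\]
Letting $m$, $N$ and $k$ tend to $\infty$ in this order proves (\ref{many}).

A subset of $\co$ is relatively compact when $s_1$ is bounded on it and $s_N\to0$ uniformly on it. The three bounds above, Prohorov's theorem and a diagonal argument therefore show that every sequence $m_n\to\infty$ has a subsequence along which $I_m$ converges to an immigration measure $I$. By Lemma \ref{Llinear} and Proposition \ref{Pdir}(i), the corresponding $FI(1)$ has the law of $R^*$. So $I\neq0$, and by Lemma \ref{Lid} it does not depend on the subsequence. Thus $v(m)\nu_m\to I$.

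By Lemma \ref{Lrv}, $h$ varies regularly with a positive index and $h(m)v(m)\to C\in(0,\infty)$. Lemmas \ref{Llinear} and \ref{Lclock} give $h(m)\bt(m)\to C$. Hence $\bt\sim v$, and (c) holds. \ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{T2}}

\textbf{(b) implies (a).} Taking second marginals gives Theorem \ref{T1}(c), hence (\ref{lin}). By Lemma \ref{Lrv}, $\sigma_J$ is stable with index $\gamma<1$, and the hypotheses of Proposition \ref{Psmall} hold. Apply Proposition \ref{Pdir} with $a_m=\bt(m)$.

\medskip\noindent\textbf{(a) implies (c)} for either value of $p$, as in Theorem \ref{T1}.

\medskip\noindent\textbf{(c) implies (b) for $p=\infty$.} By Theorem \ref{T1}, $\bt(m)\nu_m\to I\neq0$, $\bt$ varies regularly with index $-\gamma$, and (\ref{lin}) holds. Since $m-\Lambda(t_0)$ is tight, so is $m\xi(\bt(m)t_0/2)$. Its Laplace transform at $1$ is thus bounded away from $0$, which means that
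\[
\bt(m)\Bigl(cm+\int(1-s_1^m)\,\nu(\dd\s)\Bigr)\quad\text{is bounded as }m\to\infty.
\]
Now $1-s_1^m\geq(1-e^{-1})(m(1-s_1)\wedge1)$. So $\bt(m)\hn_m(y\wedge1)\leq M$ for some $M$ and all large $m$. It follows that $I(s_1\wedge1)\leq M$, so $\gamma<1$. Then $m\bt(m)\to\infty$, so $c=0$. Moreover, for $z>0$,
\[
\limsup_m\bt(m)\hn_m(y\wedge z)=\limsup_mz\,\bt(m)\hn_{m/z}(y\wedge1)\leq Mz^{1-\gamma}.
\]
Asymptotically, the measures $(y\wedge1)\bt(m)\hn_m$ therefore give mass at most $Mz^{1-\gamma}$ to $\{y\leq z\}$ and at most $Mz^{-\gamma}$ to $\{y\geq z\}$. The sets $\{z\leq y\leq z'\}$ are compact in $E_\infty$. So every sequence $m_n\to\infty$ has a subsequence along which $\bt(m)\hn_m$ converges in $E_\infty$ to some $J$. By Proposition \ref{Pdir}(ii) and Lemma \ref{Lid}, $J$ does not depend on the subsequence. Its second marginal is $I$ outside $\mathbf 0$, so (b) holds.

\medskip\noindent\textbf{(a) implies (b) for $p=1$.} We already know that $c=0$ and that $\bt(m)\hn_m\to J$ in $E_\infty$. It remains to prove that $(y\wedge1)\bt(m)\hn_m$ is tight in $E_1$ along any sequence $m\to\infty$.

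Let $\eta>0$. By (a), there is a compact set $H\subset\lo$ such that, along this sequence, $R^{(m)}$ stays in $H$ during $[0,2]$ with probability at least $1-\eta$. The set $H'$ of sequences dominated coordinatewise by an element of $2H$ is also compact. A sequence emitted at time $t$ is dominated by $G(t)$. So by (\ref{lin}) and (\ref{RG}), with probability at least $1-\eta-o(1)$, every atom with $r_i\leq\bt(m)$ satisfies $(ms_j^i)_{j\geq2}\in H'$. This says that
\[
\exp\bigl(-\bt(m)\hn_m(\s\notin H')\bigr)\geq1-\eta-o(1),
\]
which gives the required tightness. \ \rule{0.5em}{0.5em}

\section{The explicit criterion and two examples}

\subsection{Proof of Corollary \ref{Cor}}

Note that $J_0(s_1\geq1)\geq1$. By Lemma \ref{Lrv}, $h$ varies regularly with an index $\gamma\in(0,1)$, and $\nu(1-s_1>1/m)\sim bh(m)$ for some $b>0$. Assertion (b) of Theorem \ref{T2} amounts to $h(m)\bt(m)\to C\in(0,\infty)$, and then $J=CJ_0$.

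Let $g$ be a bounded measurable function on $\mathbb R$ that equals $1/(h\tau)$ near $+\infty$. Let $\mathbf e$ be an independent standard exponential variable, and put $V_m:=m(1-e^{-\xi(\mathbf e/h(m))})$. By (\ref{eff}),
\[
\frac1{h(m)\bt(m)}=E\Bigl[g(m-V_m)\frac{h(m-V_m)}{h(m)};\,V_m\leq m/2\Bigr].
\]
The probability that $\xi$ is killed before $\mathbf e/h(m)$ tends to $0$. So Lemma \ref{Llocal} of the Appendix shows that $m\xi(\mathbf e/h(m))$ converges in total variation to $S(b\mathbf e)$, where $S$ is the stable subordinator of that lemma. The same holds for $V_m$, because $z\mapsto m(1-e^{-z/m})$ tends to the identity in $C^1$ on compact sets. If $k$ is the density of $S(b\mathbf e)$, we get
\[
\frac1{h(m)\bt(m)}=(g*k)(m)+o(1).
\]

The Laplace transform of $k$ is $(1+b\Gamma(1-\gamma)q^\gamma)^{-1}$, so its Fourier transform has no real zero. Wiener's Tauberian theorem \cite[Section 4.8]{BGT} then says that $(g*k)(m)\to1/C$ implies $(g*f)(m)\to C^{-1}\int f$ for all $f\in L^1(\mathbb R)$. This gives (\ref{avg}). Conversely, (\ref{avg}) gives the latter convergence for step functions $f$, hence by density for $f=k$. \ \rule{0.5em}{0.5em}

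\subsection{All self-similar measures with index in $(0,1]$ occur}

A non-zero $\gamma$-self-similar immigration measure can be written
\[
I(f)=\int_0^\infty x^{-1-\gamma}\dd x\int f(x\mathbf u)\,\Sigma(\dd\mathbf u),
\]
with $\Sigma$ a finite measure on $\{\mathbf u\in\co:u_1=1\}$. Suppose $\gamma\in(0,1]$. Adapting a construction of \cite{Haas07}, let $\nu$ be the image of $x^{-1-\gamma}|\log x|^{-3}\mathbf 1_{\{x<e^{-2}\}}\dd x\,\Sigma(\dd\mathbf u)$ under
\[
(x,\mathbf u)\mapsto\bigl(1-x(u_1+\dots+u_n),\,xu_1,\dots,xu_n,0,\dots\bigr),\qquad n=\lfloor|\log x|\rfloor.
\]
Since $1-s_1\leq x|\log x|<1/2$, this sequence is non-increasing and $\nu$ integrates $1-s_1$. Let $\tau(x)=x^{-\gamma}\log^3(e+x)$. Substitute $z=mx$, and use the bound $\log m/\log(m/z)\leq1+\log^+z$ for $z<me^{-2}$. Dominated convergence gives $\tau(m)\nu_m\to I$. By (\ref{same}), Theorem \ref{T1} applies with this $I$.

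\subsection{Fixed times do not suffice in $E_1$}

Let $c=0$, $\tau(x)=x^{-1/2}$ and $\nu=\nu_{Br}+\nu'$. Under $\nu'$, a fraction $x<1/2$ is detached at rate $x^{-3/2}\dd x$ and is cut into $\lceil1/x\rceil$ equal pieces. By (\ref{same}), $\bt\sim\tau$. The measures $m^{-1/2}\hn'_m$ converge in $E_\infty$ to $y^{-3/2}\dd y\otimes\delta_{\mathbf 0}$. They do not converge in $E_1$, where the set $\{\sum_js_j=y\}$ is closed. By Theorem \ref{T2}, $X^{(m)}$ converges in $\mathbb D(E_\infty)$ but not in $\mathbb D(E_1)$.

Nevertheless, $X^{(m)}(t)$ converges in $E_1$ for every fixed $t$. Estimate (\ref{tail}) applies to the descendants of the emissions due to $\nu_{Br}$. So it suffices to show that the descendants of the emissions due to $\nu'$ have a total mass at time $t$ that tends to $0$ in probability.

Fix a small $\eps$. Among these emissions, those of mass at most $\eps$ carry little mass in total. With high probability, the others are finitely many, have mass at most $1/\eps$, and occur before $t-\eps'$ for some small $\eps'>0$. They consist of particles of mass $z\leq1/(\eps^2m)$. In the notation of Section 4.2, the expected fraction of the mass of such a particle that remains at age $\eps'$ is $P(z^{1/2}\zeta_1>\eps')$. This tends to $0$, since $\zeta_1=\int_0^\infty e^{-\chi(r)/2}\dd r$ is a.s.\ finite.

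\section{Appendix}

\subsection{A local limit lemma}

The following is the small-time version of Gnedenko's local limit theorem. We include the classical argument.

\begin{lemma}\label{Llocal}
Let $\chi$ be a subordinator without drift or killing, whose L\'evy tail $\overline\Pi$ varies regularly at $0$ with index $-\gamma\in(-1,0)$. Let $S$ be the stable subordinator with L\'evy tail $z^{-\gamma}$. Then $\chi(r)$ has a density for every $r>0$. If $r_m\overline\Pi(1/m)\to u>0$, then $m\chi(r_m)\to S(u)$ in total variation.
\end{lemma}

\begin{proof}
The Laplace exponent of $\chi$ is equivalent to $\Gamma(1-\gamma)\overline\Pi(1/q)$ as $q\to\infty$, which gives convergence in law. For large $|z|$ and some $b>0$,
\[
\int(1-\cos zx)\,\Pi(\dd x)\geq(1-\cos1)\bigl(\overline\Pi(1/|z|)-\overline\Pi(2/|z|)\bigr)\geq b\,\overline\Pi(1/|z|).
\]
So $\chi(r)$ has an integrable characteristic function. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there is $b'>0$ such that $|Ee^{izm\chi(r_m)}|\leq\exp(-b'|z|^{\gamma/2})$ for $|z|\geq1$ and large $m$. Fourier inversion gives pointwise convergence of the densities, and Scheff\'e's lemma concludes.
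\end{proof}

\subsection{Proof of Proposition \ref{Psmall}}

Tag a uniformly chosen point of the initial mass. By \cite{Bertoin01}, the fragment containing it has relative mass $e^{-\chi(r)}$ at homogeneous time $r$, where $\chi$ is a subordinator. Since $c=0$, it has no drift, its killing rate is $\int(1-\sum_js_j)\nu(\dd\s)$, and its L\'evy measure is $e^{-x}\sum_j\nu(-\log s_j\in\dd x)$. The terms $j\geq2$ have finite total mass, so the L\'evy tail at $1/m$ is equivalent to $\nu(1-s_1>1/m)$. Thus Lemma \ref{Llocal} applies when $\chi$ is not killed. In that case, for an initial mass $z$, the tagged fragment reaches mass $0$ at the real time
\[
\zeta_z:=\int_0^\infty\frac{\dd r}{\tau(ze^{-\chi(r)})}\in(0,\infty].
\]

For $\tau$ monotone near $0$, the absence of finite atoms in the law of $\zeta_z$ is proved in \cite{Haas07}. Other criteria are given in \cite{BLM}, where the passage from an atom to an atom of large mass also appears. Here we use Lemma \ref{Llocal} in place of monotonicity.

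\begin{lemma}\label{Lzeta}
Suppose that $\chi$ is not killed. Then the law of $\zeta_z$ on $[0,\infty]$ is continuous in $z>0$ and has no finite atom.
\end{lemma}

\begin{proof}
Let $a_r:=\int_0^r\dd u/\tau(ze^{-\chi(u)})$. As $r\to0$, $a_r$ tends to $0$ locally uniformly in $z$. For fixed $r$, the variable $\zeta_z-a_r$ is a function of $\log z-\chi(r)$ and of an independent copy of $\chi$. Since $\chi(r)$ has a density, the law of $\zeta_z-a_r$ is continuous in $z$ for the total variation distance. This proves the first assertion.

Put $\pi(z,t):=P(\zeta_z=t)$, and suppose that $\pi(z,t)>0$ for some $z$ and some finite $t$. The process $\pi(ze^{-\chi(r)},t-a_r)$ is a martingale that converges to $\mathbf 1_{\{\zeta_z=t\}}$ as $r\to\infty$. So, changing $(z,t)$, we may suppose that $\pi(z,t)>1/2$.

As $r\to0$, the martingale tends in probability to $\pi(z,t)$, by Blumenthal's zero-one law. Let $g(x)$ be the smallest median of $\zeta_x$. An atom of mass greater than $1/2$ is the median, so
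\[
P\bigl(g(ze^{-\chi(r)})=t-a_r\bigr)\to1\quad\text{as }r\to0.
\]
Also $a_r\sim r/\tau(z)$ a.s. Hence the deterministic set
\[
\{x:\ t-g(ze^{-x})\leq3r/(2\tau(z))\}
\]
contains $\chi(r)$ with probability tending to $1$, and $\chi(2r)$ with probability tending to $0$. So the total variation distance between $\chi(r)$ and $\chi(2r)$ tends to $1$.

But along $r=1/\overline\Pi(1/m)$, Lemma \ref{Llocal} shows that this distance tends to the distance between $S(1)$ and $S(2)$. That is less than $1$, since both variables have positive densities on $(0,\infty)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Psmall}]
We have $N_\delta(F^{(z)}(t))\leq z$. By compactness, it therefore suffices to consider sequences $z_n\to z>0$ and $\delta_n\to0$. Let $\Delta_n$ be the set of real times at which the tagged fragment of $F^{(z_n)}$ has relative mass in $(0,\sqrt{\delta_n}]$. Put
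\[
S_n:=\sup_{t\leq T}P(t\in\Delta_n\mid\text{the fragmentation}).
\]
At most $1/\sqrt{\delta_n}$ fragments have relative mass greater than $\sqrt{\delta_n}$, so
\[
\sup_{t\leq T}N_{\delta_n}(F^{(z_n)}(t))\leq z_nS_n+\sqrt{\delta_n}.
\]
It remains to show that $ES_n\to0$. If $\chi$ is killed, it is a.s.\ bounded before its killing time, and $ES_n\leq P(\Delta_n\neq\emptyset)\to0$.

Otherwise $\Delta_n=[\alpha_n,\zeta_{z_n})$, where
\[
\alpha_n=\int_0^\infty\mathbf 1_{\{e^{-\chi(r)}>\sqrt{\delta_n}\}}\frac{\dd r}{\tau(z_ne^{-\chi(r)})}.
\]
Fatou's lemma gives $\liminf_n\alpha_n\geq\zeta_z$ a.s. On the other hand $\alpha_n\leq\zeta_{z_n}$, and $\zeta_{z_n}\to\zeta_z$ in law by Lemma \ref{Lzeta}. Composing with an increasing homeomorphism from $[0,\infty]$ to $[0,1]$ and taking means, we see that $\alpha_n$ and $\zeta_{z_n}$ both tend to $\zeta_z$ in probability.

As in \cite{Haas07}, tag a second point independently, and mark its variables with primes. Then
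\[
\limsup_nES_n^2\leq\limsup_nP(\Delta_n\cap\Delta_n'\cap[0,T]\neq\emptyset)\leq P(\zeta_z=\zeta_z'\leq T).
\]
The two points separate at a finite homogeneous time into fragments of positive mass, which then evolve independently. By Lemma \ref{Lzeta}, their remaining lifetimes have no finite atom. So the last probability is $0$.
\end{proof}

\end{document}
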